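\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A short disproof of Stein's Equi-$n$-square Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein conjectured that an $n\times n$ array containing $n$ copies of each of $n$ symbols has a partial transversal of size $n-1$. Pokrovskiy and Sudakov found, for every large $n$, such an array with no partial transversal larger than $n-\frac1{42}\ln n$. We give a short proof of their theorem by counting the rows and columns that a partial transversal misses. It works for all $n\geq 441$, and gives $\sqrt n$ in place of $\ln n$.
\end{abstract}

\section*{Introduction}
An \emph{equi-$n$-square} is an $n\times n$ array in which each of the symbols $1,\dots,n$ occupies exactly $n$ cells. The best known examples are Latin squares, where each row and each column contains each symbol once. A set of cells is a \emph{partial transversal} if its members lie in distinct rows and distinct columns and carry distinct symbols. The Ryser--Brualdi--Stein Conjecture predicts a partial transversal of size $n-1$ in every Latin square of order $n$, and Montgomery~\cite{Montgomery} has proved that one exists when $n$ is large. In 1975 Stein proposed that the Latin property is not needed.

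\begin{conjecture}[Stein, \cite{Stein}]\label{Conjecture_Stein}
Every equi-$n$-square has a partial transversal of size $n-1$.
\end{conjecture}

Stein himself obtained the lower bound $(1-e^{-1})n$. This was raised to $2n/3$ by Aharoni, Berger, Kotlar, and Ziv~\cite{ABKZ}, to $(3/4-o(1))n$ by Anastos and Morris~\cite{AM}, and to $n-n^{1-\Omega(1)}$ by Chakraborti, Christoph, Hunter, Montgomery, and Petrov~\cite{CCHMP}. The conjecture is nevertheless false. For all sufficiently large $n$, Pokrovskiy and Sudakov~\cite{PS} constructed equi-$n$-squares whose partial transversals have size at most $n-\frac1{42}\ln n$. A simpler construction in~\cite{CCHMP} improves this to $n-(\frac1{2\sqrt2}-o(1))\sqrt n$.

Our purpose is to give a still simpler proof of the Pokrovskiy--Sudakov theorem. Since $\sqrt n>\ln n$, their theorem is contained in the following.

\begin{theorem}\label{Theorem_Main}
For every $n\geq 441$ there is an equi-$n$-square in which every partial transversal has fewer than $n-\frac1{42}\sqrt n$ cells.
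\end{theorem}

The layout of our square comes from these two papers. From~\cite{PS} we take cross-shaped regions whose centres share a small set of symbols. (A related obstruction, made of double stars, appears in work of Gao, Ramadurai, Wanless, and Wormald~\cite{GRWW}.) From~\cite{CCHMP}, the closest earlier work, we take blocks of about $n/2$ cells, with one symbol for each pair of blocks placed symmetrically about the diagonal.

The difference is in what we count. Both earlier proofs count the \emph{symbols} that a partial transversal misses, and so they need to keep symbols from appearing outside their crosses. In~\cite{PS} this is arranged using crosses of many different widths, controlled by integral estimates. In~\cite{CCHMP} it is arranged by an exact tiling, which is immediate when $n=2m^2$. For general $n$, that proof uses a difference of squares to find $a,b\sim\sqrt{n/2}$ with $n-2ab=O(n^{1/4})$, tiles a subsquare of order $2ab$, and bounds the contribution of the remaining border separately. We count missed \emph{rows and columns}. The cells outside the crosses then play no role, and cells left over by rounding can be treated just like those in the centres. No tiling, approximation of $n$, or border estimate is needed, and one division with remainder handles every $n$.

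\section*{Proof}
By a \emph{line} we mean a row or a column. We will set up $6d$ disjoint groups of lines, none of which can be fully covered by a partial transversal without the help of a ``wild'' symbol. There will be at most $4d$ wild symbols, and each can help only one group.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|}
 & C_1 & C_2 & C_3 & C^*\\ \hline
R_1 & \star & s_{12} & s_{13} & N_1,\ \star\\ \hline
R_2 & s_{12} & \star & s_{23} & N_2,\ \star\\ \hline
R_3 & s_{13} & s_{23} & \star & N_3,\ \star\\ \hline
R^* & N_1,\ \star & N_2,\ \star & N_3,\ \star & \text{anything}\\ \hline
\end{array}
\]
\caption{The symbols allowed in each block, drawn with only three crosses. A star stands for the wild symbols.}\label{Figure_Square}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{Theorem_Main}]
Let $d=\lfloor\sqrt n/21\rfloor\geq1$ and $k=6d$, so that $2k^2\leq n/6$. Divide $n$ by $2k$ to get
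\[
n=2kw+t,\qquad 0\leq t<2k.
\]
Choose disjoint sets $R_1,\dots,R_k$ of $k$ rows each, and disjoint sets $C_1,\dots,C_k$ of $w$ columns each. Let $R^*$ and $C^*$ consist of the remaining rows and columns. The $i$th \emph{cross} is the union of the $k+w$ lines in $R_i\cup C_i$. It is made up of its \emph{centre} $R_i\times C_i$, its \emph{overlaps} $(R_i\times C_j)\cup(R_j\times C_i)$ with the other $k-1$ crosses, and the set $A_i=(R_i\times C^*)\cup(R^*\times C_i)$, which has size
\[
|A_i|=k(n-kw)+(n-k^2)w=wn+kt.
\]
Fill the crosses as follows, taking new symbols each time (see Figure~\ref{Figure_Square}).
\begin{itemize}
\item For $i<j$, fill the overlap of crosses $i$ and $j$, which has $2kw\leq n$ cells, with a single symbol $s_{ij}$.
\item For each $i$, take a set $N_i$ of $w$ symbols and put $n$ copies of each into $A_i$.
\item Each cross now has $kw+kt\leq n/2+n/6=2n/3$ empty cells, namely its centre and $kt$ cells of $A_i$. This makes at most $4dn$ cells in total. Fill them with at most $4d$ symbols, called \emph{wild}, using each at most $n$ times.
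\end{itemize}
We have used at most $\binom k2+kw+4d\leq k^2+n/2\leq n$ of the $n$ symbols, none more than $n$ times. So we can complete the array to an equi-$n$-square by putting all outstanding copies of all symbols into $R^*\times C^*$, which lies outside every cross. Let $T$ be a partial transversal of this square.

\begin{claim}
If a cross contains no cell of $T$ with a wild symbol, then $T$ misses one of its lines.
\end{claim}
\begin{proof}
The cross contains only $(k-1)+w$ symbols that are not wild, so it contains at most $k+w-1$ cells of $T$. None of these is in the centre, where all symbols are wild. Hence each lies on just one of the $k+w$ lines of the cross.
\end{proof}

At most $4d$ cells of $T$ have wild symbols. Each lies in at most one cross, since the overlaps contain no wild symbols. Thus the claim applies to at least $2d$ of the $6d$ crosses. No two crosses share a line, so $T$ misses at least $2d$ lines. But $T$ misses exactly $2(n-|T|)$ lines, and therefore $|T|\leq n-d$. Finally, $d>\sqrt n/42$ because $\lfloor x\rfloor>x/2$ for $x\geq1$.
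\end{proof}

\section*{Concluding remarks}
\begin{itemize}
\item The order $\sqrt n$ in Theorem~\ref{Theorem_Main} was first obtained in~\cite{CCHMP}, with a better constant. We chose our parameters to keep the arithmetic short. When $n=2m^2$, counting lines gives the same bound as~\cite{CCHMP} on the square constructed there. That square has $2m$ crosses, each with $m$ rows and $m$ columns, and $R^*=C^*=\emptyset$. Each cross contains $2m-1$ symbols outside its centre, and $m$ wild symbols fill the centres. So at least $m$ lines are missed, and $|T|\leq n-m/2=n-\frac1{2\sqrt2}\sqrt n$.

\item It is conjectured in~\cite{CCHMP} that, for some constant $C$, every equi-$n$-square has a partial transversal of size at least $n-C\sqrt n$. If this replacement for Conjecture~\ref{Conjecture_Stein} is true, then Theorem~\ref{Theorem_Main} is best possible apart from the constant.
\end{itemize}

\end{document}
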